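\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\sap}{\sigma_{\rm ap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hr}{\par\noindent\rule{\textwidth}{0.5pt}\par\noindent}

\title{Learning the Spectrum of the Stochastic Koopman Operator\\ from a Single Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the spectrum of the stochastic Koopman operator can be learned from one noisy trajectory of a random dynamical system. No invariant subspace, compactness, or mixing rate is assumed. We first prove that Dynamic Mode Decomposition (DMD) is backward stable for every stationary system. Up to an explicit error of order $\sqrt{\log n/n}$, the matrices formed from $n$ samples are exact Galerkin matrices for a reweighted dictionary, even when the time averages are far from their limits. We use this to build a Hankel algorithm which recovers the nonzero spectrum of any ergodic reversible system from one generic scalar observable with unknown noise, with finite sample bounds that exclude spurious spectrum. We then count the successive limits needed to learn the spectrum from state measurements with known noise. The answer is one for reversible systems, exactly two for H\"older systems, and exactly three in general. The lower bounds hold for all algorithms, even with exact data from uniformly ergodic systems.
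\end{abstract}

\section{Introduction}

A random process in an experiment or a long simulation is often observed only once. The record is a single trajectory, the sensors add noise, and we do not know whether the run was long enough to explore the state space. The stochastic Koopman operator gives a linear description of such a process, and its spectrum carries the frequencies and decay rates. We would like to know how much of this spectrum the record can reveal.

The operator goes back to \cite{Koopman}, and its spectral use in model reduction was developed in \cite{Mezic}. Dynamic Mode Decomposition \cite{Schmid,Rowley} and its extension \cite{Williams} compress it to a finite dictionary of observables, and Hankel DMD \cite{Arbabi} builds that dictionary from time delays. Versions for random systems were given in \cite{CMM,Takeishi}. Wanner and Mezi\'c \cite{WM} removed the bias due to noise by correlating the data with a dual observable. They obtained a Hankel algorithm that needs only one noisy observable along one trajectory. Their convergence results assume a finite dimensional invariant subspace and recover the restriction of the operator to it.

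Without such a subspace there are two errors to control. The first is truncation, which can create spurious eigenvalues. Residual DMD \cite{CT} detects them for deterministic systems. Its stochastic version \cite{CLRT} computes the true residual from batched data, meaning several realizations started at the same state, and it takes the data limit before the dictionary limit. For deterministic maps given by snapshots, \cite{CMS} classified how many successive limits are needed, using the framework of \cite{Hansen,BCHNS}. The second error is sampling. The ergodic theorem has no rate \cite{Krengel}, and the finite sample spectral guarantees we know for one random trajectory use extra structure, such as a finite state space \cite{Hsu}, a Lipschitz transition density \cite{KKA}, or quantitative ergodicity \cite{Philipp,KVR}.

In this paper, we show that sampling error can be moved into the dictionary, at a cost that does not depend on the system (Theorem \ref{th:back}). A trajectory that has not equilibrated may miss part of the spectrum, but the Galerkin matrices it reports are nearly genuine ones. This lets the dictionary grow with the data and leads to a sharp classification.
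\begin{itemize}
\item For reversible systems one limit suffices, with a finite sample error bound in one direction. For the nonzero spectrum, one generic scalar observable with unknown additive noise is enough (Theorem \ref{th:hankel}, Corollary \ref{co:generic} and Theorem \ref{th:pseudo}).
\item For H\"older systems, approximate point pseudospectra can be learned in one limit without batched data, and the spectrum needs exactly two (Theorems \ref{th:pseudo}, \ref{th:upper} and \ref{th:lower}).
\item For general ergodic systems the spectrum needs exactly three limits. This remains true for continuous random maps with a known stationary measure and a known mixing rate (Theorems \ref{th:upper} and \ref{th:lower}).
\end{itemize}

Several ingredients come from earlier work. We bound entropy after conditioning on an event, as Csisz\'ar did \cite{Csiszar}. The Dirichlet energy of the square root of a density is familiar from large deviation theory \cite{DV}, and Wu \cite{Wu} gave a nonasymptotic deviation bound of this kind in continuous time. Residual minimization follows \cite{CT,CLRT}. Our lower bounds combine long Jordan blocks, as in \cite{BCHNS}, with a topological obstruction to consistent testing in the spirit of \cite{DP}. The backward stability studied in \cite{Drmac} is different from ours: it absorbs eigenpair residuals into a perturbation of the operator or the trajectory.

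The paper is organized as follows. After the preliminaries, we prove the backward error theorem and apply it to DMD. We then treat time delayed observables of reversible systems, followed by general systems. Finally, we prove that fewer limits cannot work and discuss some examples.

\section{Preliminaries}

Let $M$ be a standard Borel space and let $T_0,T_1,\dots$ be independent copies of a jointly measurable random map $T$ of $M$. The trajectory $x_{t+1}=T_tx_t$ is a homogeneous Markov chain, and every such chain on $M$ arises in this way. Throughout, $x_0$ is drawn from a stationary probability measure $\mu$, independently of the maps. We extend the trajectory to all $t\in\mathbb Z$ by stationarity and write $P$ for the underlying probability. We abbreviate $\int h\,d\nu$ to $\nu(h)$.

\subsection{Koopman Operators}

\begin{definition}
The stochastic Koopman operator is the contraction $\K f(x)=\E f(Tx)$ on $L^2(\mu)$. The system is reversible if $\K=\K^*$.
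\end{definition}

In general, $\K^*$ is the Koopman operator of the time reversed chain. On the closed unit disk $\D$ define
\[
\gamma(z)=\inf_{\|u\|=1}\|(\K-z)u\|,\qquad \gamma_*(z)=\inf_{\|u\|=1}\|(\K^*-\bar z)u\|.
\]
Both functions are $1$-Lipschitz and at most $2$. The zero set of $\gamma$ is the approximate point spectrum $\sap$, which contains $1$, and its sublevel sets are the approximate point pseudospectra. The spectrum $\sigma$ is the zero set of $\min(\gamma,\gamma_*)$. Outside $\sigma$ we have $\gamma=\gamma_*=\|(\K-z)^{-1}\|^{-1}$. If $\K$ is normal, $\gamma$ is the distance to $\sigma$.

\subsection{Noisy Measurements and Ergodicity}

We observe measurements $y_t$ with values in a standard Borel space. Given the trajectory, they are independent, and the law of $y_t$ is a fixed function of $x_t$. This covers exact measurements and the i.i.d. measurement noise of \cite{WM}. Put $\xi_t=(x_t,y_t)$. Given $x_t$, the past $(\xi_s)_{s<t}$, the measurement $y_t$, and the future $(\xi_s)_{s>t}$ are independent.

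If $\mu$ is ergodic, then $(\xi_t)$ is ergodic, since it is a factor of the product of an ergodic process with an i.i.d. one. We need ergodicity only for convergence statements.

\subsection{Learning in Successive Limits}

We identify a nonempty compact set $S\subset\D$ with its distance function $d_S\in C(\D)$. The norm $\|d_S-d_{S'}\|_\infty$ is the Hausdorff distance. An estimator is a measurable, possibly randomized, function of a fixed finite number of measurements, with values in $C(\D)$.

\begin{definition}
A function $\Xi\in C(\D)$ determined by the system can be learned in $k$ limits on a class of systems if there are estimators $\Gamma_{n_k,\dots,n_1}$, not depending on the system, such that
\[
\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}=\Xi
\]
for every system in the class. Each limit is taken in the supremum norm, in probability.
\end{definition}

This is a statistical version of the towers of algorithms in \cite{Hansen,BCHNS}. One limit is ordinary consistency. In that case, any compact sets whose distance functions are nearly closest to the estimates converge in the Hausdorff metric. All the algorithms we construct converge almost surely.

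We fix $\delta\in(0,1)$ and put $\delta_n=\delta/(n(n+1))$. If events $E_n$ have probability at least $1-\delta_n$, then they all occur with probability at least $1-\delta$, and almost surely all but finitely many occur.

\section{Backward Error of Time Averages}

Fix $m\ge0$ and let $W_t=(\xi_t,\dots,\xi_{t+m})$ be the window starting at time $t$. We call $w:M\to[0,\infty)$ a \emph{weight} if it is bounded and measurable and $\mu(w^2)=1$. Define
\[
\eps(n,m,D,\delta)=4\sqrt{\frac{(m+1)\big(D\log(3n)+\log(1/\delta)\big)}{n}}.
\]
The following theorem says that a time average is close to a space average against a weight which the dynamics nearly preserve.

\begin{theorem}\label{th:back}
Let $\Psi$ be a measurable function of a window, with values in the unit ball of a real normed space of dimension $D\geq1$. Let $\eps=\eps(n,m,D,\delta)$. With probability at least $1-\delta$ there is a weight $w$, depending on the sample, such that
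\begin{align}
\Big\|\frac1n\sum_{t=0}^{n-1}\Psi(W_t)-\E\big[w(x_0)^2\Psi(W_0)\big]\Big\|&\le\eps,\label{eq:avg}\\
\big(\E|w(x_j)-w(x_0)|^2\big)^{1/2}&\le\eps\qquad(0\le j\le m).\label{eq:flat}
\end{align}
The expectations are over an independent stationary trajectory, with $w$ held fixed.
\end{theorem}

The weight is built from the law of the trajectory conditioned on what we observed. We begin with a fixed event.

\begin{lemma}\label{le:entropy}
Let $A$ be an event with $P(A)\ge e^{-L}$, where $L\ge1$, and let $Q=P(\,\cdot\,|A)$. Let $\pi$ be the law of $W_0$ under $P$, and let $\bar Q$ be the average of the laws of $W_0,\dots,W_{n-1}$ under $Q$. Put $\eta=\sqrt{(m+1)L/n}$. Then there is a weight $w$ such that
\[
\|\bar Q-w(x_0)^2\pi\|_1\le\sqrt2\,\eta,\qquad \big(\E|w(x_j)-w(x_0)|^2\big)^{1/2}\le4\eta\quad(0\le j\le m).
\]
\end{lemma}

\begin{proof}
Write $H(\cdot|\cdot)$ for relative entropy, so that $H(Q|P)\le L$. Let $v_t$ be the density with respect to $\mu$ of the law of $x_t$ under $Q$. Then $v_t\le e^L$, and we can define weights by
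\[
w_j^2=\frac1n\sum_{t=0}^{n-1}v_{t+j},\qquad w=w_0.
\]
Fix $j\le m$. Let $\pi_j$ be the law of $(\xi_0,\dots,\xi_j)$ under $P$. Let $Q_{t,j}$ be the law of $(\xi_t,\dots,\xi_{t+j})$ under $Q$, and let $\bar Q_j$ be its average over $0\le t<n$.

Let $\mathcal F_t$ be generated by $x_t$ and all $\xi_s$ with $s<t$. Let $a_t$ be the relative entropy of $Q$ with respect to $P$ on $\mathcal F_t$. This sequence is nondecreasing and lies in $[0,L]$. The block $(\xi_t,\dots,\xi_{t+j})$ is $\mathcal F_{t+j+1}$ measurable, and under $P$ its conditional law given $\mathcal F_t$ depends only on $x_t$. By the chain rule, the $Q$-mean of the relative entropy between its conditional laws under $Q$ and $P$, given $\mathcal F_t$, is at most $a_{t+j+1}-a_t$. By convexity, conditioning on $x_t$ alone can only decrease this mean. Therefore
\[
H\big(Q_{t,j}\,\big|\,v_t(x_0)\pi_j\big)\le a_{t+j+1}-a_t.
\]
Average over $t$ and use joint convexity. The right side telescopes, and we obtain
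\begin{equation}\label{eq:fwd}
H\big(\bar Q_j\,\big|\,w(x_0)^2\pi_j\big)\le\frac{(j+1)L}{n}\le\eta^2.
\end{equation}
The time reversed process has the same conditional independence structure. Repeating the argument with the $\sigma$-algebras generated by $x_t$ and all $\xi_s$ with $s>t$ gives
\begin{equation}\label{eq:bwd}
H\big(\bar Q_j\,\big|\,w_j(x_j)^2\pi_j\big)\le\eta^2.
\end{equation}

Pinsker's inequality and \eqref{eq:fwd} with $j=m$ prove the first claim. For the second, recall that $\int(\sqrt p-\sqrt q)^2\le H(p|q)$ for probability densities. By \eqref{eq:fwd} and \eqref{eq:bwd}, both $w(x_0)$ and $w_j(x_j)$ lie within $\eta$ of $(d\bar Q_j/d\pi_j)^{1/2}$ in $L^2(\pi_j)$. The sums defining $w_j^2$ and $w^2$ differ in at most $2j$ terms, so
\[
\|w_j-w\|_{L^2(\mu)}^2\le\|w_j^2-w^2\|_{L^1(\mu)}\le 2j/n\le2\eta^2.
\]
The triangle inequality gives the second claim, since $2+\sqrt2\le4$.
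\end{proof}

\begin{proof}[Proof of Theorem \ref{th:back}]
By a volume comparison, the unit ball can be partitioned into at most $(3n)^D$ Borel cells, each contained in a closed ball of radius $1/n$. Put $L=D\log(3n)+\log(1/\delta)$, so that $\eps=4\eta$. Let $\bar\Psi$ be the time average in \eqref{eq:avg}. The cells that contain $\bar\Psi$ with probability less than $e^{-L}$ have total probability at most $\delta$.

For each remaining cell, apply Lemma \ref{le:entropy} to the event that $\bar\Psi$ lies in it. This gives a weight satisfying \eqref{eq:flat}. The conditional mean of $\bar\Psi$ is $\int\Psi\,d\bar Q$, and it lies in the ball containing the cell. On that event, the left side of \eqref{eq:avg} is therefore at most $2/n+\sqrt2\,\eta\le4\eta$.
\end{proof}

The point of \eqref{eq:flat} is that multiplication by $w$ nearly commutes with $\K$. Indeed, $\K^j(wf)-w\K^jf$ is the conditional expectation of $(w(x_j)-w(x_0))f(x_j)$ given $x_0$. Hence, for any bounded scalar or vector valued $f$,
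\begin{equation}\label{eq:comm}
\|\K^j(wf)-w\K^jf\|\le\eps\sup|f|\qquad(0\le j\le m).
\end{equation}

\begin{remark}
The dependence on $D/n$ is optimal up to the logarithm. Suppose the states are i.i.d., $m=1$, and $\Psi$ lists the indicators of $D$ equally likely sets, with the $\ell^1$ norm and $2\le D\le n$. Then \eqref{eq:flat} forces $\|w-1\|\le\eps$, and \eqref{eq:avg} puts the empirical frequencies within $3\eps$ of the true ones. That distance is typically of order $\sqrt{D/n}$.
\end{remark}

\section{Dynamic Mode Decomposition without Mixing}

We now apply Theorem \ref{th:back} to the algorithm of \cite{WM}, with dual observables taken from the past.

\hr Algorithm 1: Noise Resistant DMD \cite{WM}
\hr Let $\hat{\mathbf f}(t)\in\C^k$ be a fixed function of $y_t,\dots,y_{t+p}$, and let $\hat{\mathbf g}(t)\in\C^l$ be a fixed function of $y_{t-q},\dots,y_{t-1}$.\\
1: Form $\tilde G_j=\frac1n\sum_{t=0}^{n-1}\hat{\mathbf f}(t+j)\hat{\mathbf g}(t)^*$ for $j=0,1$.\\
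2: Return the eigenvalues and eigenvectors of $\tilde G_1\tilde G_0^\dagger$.
\hr

Let $\mathbf f(x)$ and $\mathbf g(x)$ be the means of $\hat{\mathbf f}(0)$ and $\hat{\mathbf g}(0)$ given $x_0=x$.

\begin{corollary}
Suppose $\hat{\mathbf f}$ and $\hat{\mathbf g}$ have Euclidean norm at most $1$, and let $\eps=\eps(n,p+q+1,4kl,\delta)$. With probability at least $1-\delta$ there is a weight $w$ such that, in operator norm,
\[
\Big\|\tilde G_j-\int_M\K^j(w\mathbf f)\,(w\mathbf g)^*\,d\mu\Big\|\le4\eps\qquad(j=0,1).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:back} to the pair of matrices $\hat{\mathbf f}(j)\hat{\mathbf g}(0)^*$, using the larger of their operator norms. The window starts at time $-q$. By \eqref{eq:flat} and the Cauchy--Schwarz inequality, replacing $w(x_{-q})^2$ by $w(x_0)^2$ costs at most $2\eps$. Given $x_0$, the two factors are independent with means $\K^j\mathbf f(x_0)$ and $\mathbf g(x_0)$. So $\tilde G_j$ is within $3\eps$ of $\int w(\K^j\mathbf f)(w\mathbf g)^*d\mu$. Now use \eqref{eq:comm}.
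\end{proof}

Thus the matrices of Algorithm 1 are nearly exact for the dictionaries $w\mathbf f$ and $w\mathbf g$. We never need to know $w$, because variational bounds hold for every dictionary. For example, the variational principle of \cite{NN} survives sampling from a trajectory that has not equilibrated. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the upper min-max values of $(\K+\K^*)/2$.

\begin{corollary}
Let $\mathbf f:M\to\C^k$ satisfy $|\mathbf f|\le1$, let $G_j=\frac1n\sum_{t<n}\mathbf f(x_{t+j})\mathbf f(x_t)^*$, and let $\eps=\eps(n,1,4k^2,\delta)$. With probability at least $1-\delta$, the following holds for all $i$ and all $s\in[-1,1]$. If $\frac12(G_1+G_1^*)-sG_0$ has $i$ eigenvalues greater than $3\eps$, then $\lambda_i>s$.
\end{corollary}

\begin{proof}
By \eqref{eq:avg} and \eqref{eq:comm}, $G_0$ and $G_1$ are within $\eps$ and $2\eps$ of the Galerkin matrices for $w\mathbf f$. Hence $\re\langle\K u,u\rangle>s\|u\|^2$ for $u=w\,a^*\mathbf f$ and all nonzero $a$ in an $i$-dimensional subspace. These $u$ are nonzero, so the min-max principle applies.
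\end{proof}

\section{Time Delayed Observables and Reversible Systems}

For a reversible system, correlations are moments of a spectral measure, so residuals can be computed from Hankel matrices. Let $\hat f(t)$ be a fixed real function of $y_t$ with $|\hat f|\le1$, and let $f(x)$ be its mean given $x_t=x$. Let $\rho_f$ be the spectral measure of $f$, and put
\[
\Sigma=\overline{\sigma\setminus\{0\}}.
\]
We leave out an isolated point at $0$ because its contribution to the correlations looks like white measurement noise.

\hr Algorithm 2: Hankel DMD with Error Bounds
\hr Set $k=\lfloor n^{1/5}\rfloor$, $\eps=\eps(n,2k+2,2k+1,\delta_n)$ and $\tau=2k\eps$.\\
1: Compute $c_j=\frac1n\sum_{t=0}^{n-1}\hat f(t+j)\hat f(t)$ for $2\le j\le2k+2$.\\
2: Form the Hankel matrices $H_s=(c_{a+b+s})_{a,b=0}^{k-1}$ for $s=2,3,4$.\\
3: For $z\in\D$, minimize
\[
\frac{v^T\big(H_4-2\re z\,H_3+|z|^2H_2\big)v+4\tau}{v^TH_2v-\tau}
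\]
over unit vectors $v\in\R^k$ with $v^TH_2v\ge2\tau$. Truncate the minimum to $[0,4]$, taking $4$ if there is no such $v$. Return its square root $r_n(z)$.
\hr

Up to boundary terms, $H_2$ and $H_3$ are the matrices of Algorithm 1 for $k$ future and $k$ past delays. The matrix $H_4$ supplies the residual, and $\tau$ accounts for sampling.

\begin{theorem}\label{th:hankel}
Let the system be reversible. With probability at least $1-\delta$,
\[
d_\Sigma(z)\le r_n(z)\qquad\text{for all $n$ and all $z\in\D$.}
\]
If $\mu$ is ergodic and $\rho_f$ has support $\sigma$, then $r_n\to d_\Sigma$ uniformly, almost surely.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:back}, with confidence parameter $\delta_n$, to the products $\hat f(j)\hat f(0)$ in the maximum norm. Let $u=wf$. For $j\ge1$ we have $\E[w(x_0)^2\hat f(j)\hat f(0)]=\langle w\K^jf,u\rangle$. By \eqref{eq:avg} and \eqref{eq:comm},
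\[
|c_j-\langle\K^ju,u\rangle|\le2\eps\qquad(2\le j\le 2k+2).
\]
For a unit vector $v$, put $\phi=\sum_av_a\K^{a+1}u$. Since $\K$ is self-adjoint,
\[
|v^TH_sv-\langle\K^{s-2}\phi,\phi\rangle|\le2k\eps=\tau\qquad(s=2,3,4).
\]
The numerator in step 3 is therefore at least $\|(\K-z)\phi\|^2$, and the denominator is at most $\|\phi\|^2$. Since $\phi$ lies in the range of $\K$, its spectral measure is carried by $\sigma\setminus\{0\}$. Thus $\|(\K-z)\phi\|\ge d_\Sigma(z)\|\phi\|$. This proves $d_\Sigma\le r_n$ with probability at least $1-\delta_n$, and the first claim follows.

For convergence, note that $\tau=O(n^{-1/10}\sqrt{\log n})\to0$. Fix a real polynomial $q$ with $\int s^2q^2d\rho_f>0$, and let $v$ be its normalized coefficient vector, padded with zeros. By the ergodic theorem, $c_j\to\int s^jd\rho_f$ for each $j\geq2$. So $v$ is eventually admissible, and its quotient converges uniformly in $z$ to
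\[
F_q(z)^2=\frac{\int|s-z|^2s^2q(s)^2\,d\rho_f(s)}{\int s^2q(s)^2\,d\rho_f(s)}.
\]
Polynomials are dense in $L^2(s^2\rho_f)$, and $s^2\rho_f$ has support $\Sigma$. Hence $\inf_qF_q=d_\Sigma$. Each $F_q$ is $1$-Lipschitz, so finitely many $q$ attain this infimum on $\D$ up to any prescribed error. It follows that $\limsup_n\sup_z(r_n-d_\Sigma)\le0$. Almost surely $r_n\ge d_\Sigma$ for all large $n$, which completes the proof.
\end{proof}

The hypothesis on $\rho_f$ holds for a generic sensor, whatever the noise.

\begin{corollary}\label{co:generic}
Consider an ergodic reversible system on a compact metric space. Let $y_t=h(x_t)+e_t$, where the $e_t$ are i.i.d., independent of the trajectory, and have an arbitrary unknown law. For a residual set of $h\in C(M,\R)$, Algorithm 2 applied to $\hat f(t)=\tanh y_t$ converges almost surely to $d_\Sigma$.
\end{corollary}

\begin{proof}
The mean of $\hat f$ is $f=S\circ h$, where $S(s)=\E\tanh(s+e_0)$ is an increasing homeomorphism from $\R$ onto $(-1,1)$. So $h\mapsto f$ is a homeomorphism onto the open unit ball of $C(M,\R)$. Let $I$ be an open interval with rational endpoints that meets $\sigma$. The spectral projection $1_I(\K)$ is nonzero, and continuous functions are dense in $L^2(\mu)$. Hence $\{f\in C(M,\R):1_I(\K)f=0\}$ is a proper closed subspace and is nowhere dense. Outside the union of these countably many subspaces, $\rho_f$ has support $\sigma$.
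\end{proof}

\section{General Random Systems}

\subsection{Preliminaries}

Without reversibility, $\|\K f\|^2$ is no longer a correlation, and we will need more information about the state. In this section $M$ is a closed subset of $\R^d$, which need not be known. Let $\mathcal C$ be the space of continuous complex functions on $\R^d$ with a limit at infinity.

\begin{definition}
The measurements are calibrated if, for each $\varphi\in\mathcal C$ and $\beta>0$, we know a bounded measurable $\tilde\varphi$ with $|\E(\tilde\varphi(y_t)\,|\,x_t)-\varphi(x_t)|\le\beta$.
\end{definition}

Exact measurements are calibrated. So are measurements $y_t=x_t+e_t$ when $e_t$ has a known characteristic function $\chi$ without zeros, as for Gaussian noise. To see this, approximate $\varphi$ uniformly by $c+\int e^{i\omega\cdot x}a(\omega)\,d\omega$, with $a$ continuous and compactly supported, and replace $a$ by $a/\chi$.

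We assume calibrated measurements for the rest of this section. Fix a dense sequence $f_1,f_2,\dots$ in the unit ball of $\mathcal C$ such that $f_i$ is $i$-Lipschitz. Every measurable function bounded by $1$ is an $L^2(\mu)$ limit of functions $f_i$.

A \emph{moment} of a measure $\nu$ is a number $\nu(\psi\K^j\varphi)$, where $j\in\{1,2\}$ and $\psi,\varphi$ lie in the unit ball of $\mathcal C$. Taking $\varphi=1$ gives $\nu(\psi)$. The next lemma lets us estimate more and more moments as $n$ grows.

\begin{lemma}\label{le:moments}
For each level $N$, let a finite list of moments and a tolerance $\tau_N\in(0,1]$ be given, with $\tau_N\to0$. There are levels $N=N(n)\to\infty$ and estimates of the moments at level $N(n)$, defined for large $n$ and computed from $y_0,\dots,y_{n+1}$, with the following property.

For any system and any countable family $\mathcal H$ of bounded measurable functions, there are events $E_n$ with $P(E_n)\ge1-\delta_n$, and weights $w_n$ on these events, such that $\nu_n=w_n^2\mu$ satisfies:
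\begin{enumerate}
\item[(i)] each estimate is within $\tau_N$ of the corresponding moment of $\nu_n$;
\item[(ii)] $\|\K^j(w_nf)-w_n\K^jf\|\le\tau_N$ whenever $|f|\le1$ and $j\le2$;
\item[(iii)] if $\mu$ is ergodic, then almost surely $\nu_n(h)\to\mu(h)$ for all $h\in\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $N$ take $\beta=\tau_N/6$, and estimate each moment by the time average of $\tilde\psi(y_t)\tilde\varphi(y_{t+j})$. Given $x_t$, the mean of this product is within $2\beta+\beta^2\le\tau_N/2$ of $(\psi\K^j\varphi)(x_t)$. Let $B_N\ge1$ bound all the products.

Let $\Psi$ list the products divided by $B_N$, together with the values at $x_0$ of the first $N$ functions of $\mathcal H$, scaled to be bounded by $1$. Pad with zeros if necessary, and use the maximum norm. The real dimension $D_N$ does not depend on the system or on $\mathcal H$. Let $N(n)$ be the largest $N\le n$ with
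\[
B_N\,\eps(n,2,D_N,\delta_n)\le\tau_N/2.
\]
Then $N(n)\to\infty$, and Theorem \ref{th:back} and \eqref{eq:comm} give (i) and (ii). They also show that $\nu_n(h)-\frac1n\sum_{t<n}h(x_t)\to0$ almost surely, so the ergodic theorem gives (iii).
\end{proof}

The family $\mathcal H$ is used only in the analysis, so it may contain unknown functions such as $|\K f_i|^2$.

\subsection{Pseudospectra from One Trajectory}

\begin{definition}
A system has modulus $\alpha$, a nondecreasing function, if
\[
|\K f(x)-\K f(x')|\le\alpha(|x-x'|)
\]
for all $x,x'\in M$ and all $1$-Lipschitz $f$ with $|f|\le1$. It is H\"older if it has a modulus $\alpha(h)=Ch^\kappa$ for some $C,\kappa>0$.
\end{definition}

It is enough that $\E|Tx-Tx'|\le\alpha(|x-x'|)$, so no transition density is required. A modulus allows transitions from nearby states to replace repeated transitions from one state. Binning of this kind was suggested in \cite{CLRT} as a practical substitute for batched data.

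\hr Algorithm 3: Single Trajectory Residual DMD
\hr Let mesh sizes $h_N>0$ be given. At level $N$, choose nonnegative $\psi_0,\dots,\psi_J\in\mathcal C$ with sum $1$, such that $\psi_0$ vanishes on $\{|x|\le N\}$ and the other supports have diameter at most $h_N$. Set $\tau=\tau_N=1/(N(J+1))$.\\
1: Use Lemma \ref{le:moments} to compute estimates $p_a$, $b_{ia}$, $c_{ia}$, $s_i$ of
\[
\nu(\psi_a),\quad\nu(\psi_af_i),\quad\nu(\psi_a\K f_i),\quad\nu(|f_i|^2)\qquad(i\le N,\ a\le J),
\]
taking $p_a$ and $s_i$ real.\\
2: Form
\[
R_i(z)=4p_0+\sum_{a=1}^J\max_{|v|\le2}\Big\{2\re\big[\bar v(c_{ia}-zb_{ia})\big]-|v|^2p_a\Big\}+\frac{13}N.
\]
3: Return
\[
\hat\gamma_n(z)=\min\Big\{2,\ \min_{i\le N,\ s_i>\tau}\frac{\sqrt{R_i(z)_+}+\tau}{\sqrt{s_i-\tau}}\Big\}.
\]
If $N(n)$ is not yet defined, return $2$.
\hr

\begin{theorem}\label{th:pseudo}
\emph{(a)} Suppose the system has modulus $\alpha$ and $\alpha(h_N)+h_N\le N^{-2}$ for all $N\ge N_0$. With probability at least $1-\delta$, we have $\gamma\le\hat\gamma_n$ on $\D$ for all $n$ with $N(n)\ge N_0$. If $\mu$ is ergodic, then $\hat\gamma_n\to\gamma$ uniformly, almost surely.

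\emph{(b)} For reversible systems, a different choice of $R_i$ gives the same conclusions with $N_0=1$ and no regularity assumption.
\end{theorem}

If we know a modulus that tends to zero at the origin, we can arrange $N_0=1$. The single choice $h_N=e^{-N}$ gives convergence for every ergodic H\"older system, with unknown constant and exponent.

\begin{proof}
(a) Let $\mathcal H$ consist of the functions $|f_i|^2$, $\bar f_i\K f_i$ and $|\K f_i|^2$, and the indicators of $\{|x|>l\}$ for $l\in\N$. Work on $E_n$ with $N\ge N_0$, and write $w=w_n$ and $\nu=\nu_n$.

Fix $i\le N$ and $z\in\D$, and put $r=(\K-z)f_i$, so that $|r|\le2$. For $a\ge1$, the oscillation of $r$ on $M\cap\operatorname{supp}\psi_a$ is at most $N(\alpha(h_N)+h_N)\le1/N$. With $0/0=0$, this gives
\[
0\le\nu(\psi_a|r|^2)-\frac{|\nu(\psi_ar)|^2}{\nu(\psi_a)}\le\frac{\nu(\psi_a)}{N^2}.
\]
Also $\nu(\psi_0|r|^2)\le4\nu(\psi_0)$.

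With exact moments, the $a$th maximum in step 2 equals $|\nu(\psi_ar)|^2/\nu(\psi_a)$, because $|\nu(\psi_ar)|\le2\nu(\psi_a)$. Using the estimates changes each maximum by at most $12\tau$ and the first term by at most $4\tau$. The total change is at most $12/N$, and so
\begin{equation}\label{eq:R}
\nu(|r|^2)\le R_i(z)\le\nu(|r|^2)+4\nu(\psi_0)+25/N.
\end{equation}
By Lemma \ref{le:moments}(i) and (ii),
\[
\|(\K-z)(wf_i)\|\le\|wr\|+\tau\le\sqrt{R_i(z)}+\tau,\qquad\|wf_i\|^2\ge s_i-\tau.
\]
Testing the definition of $\gamma$ on $wf_i$ proves $\gamma\le\hat\gamma_n$.

Now let $\mu$ be ergodic. By Lemma \ref{le:moments}(iii), $\nu_n(\psi_0)\to0$ and $s_i\to\|f_i\|^2$, and $\nu_n(|r|^2)\to\|(\K-z)f_i\|^2$ uniformly in $z$. By \eqref{eq:R}, whenever $\|f_i\|>0$ the $i$th quotient in step 3 converges uniformly to $\|(\K-z)f_i\|/\|f_i\|$. These functions are $1$-Lipschitz and their infimum is $\gamma$. Uniform convergence follows as in Theorem \ref{th:hankel}.

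(b) Take $\tau=1/N$, and let $m_{ij}$ be the real part of the estimate of $\nu(\bar f_i\K^jf_i)$ for $j=0,1,2$. Put $s_i=m_{i0}$ and
\[
R_i(z)=m_{i2}-2\re z\;m_{i1}+|z|^2m_{i0}+8\tau.
\]
With $u=wf_i$, Lemma \ref{le:moments} gives $|m_{ij}-\langle\K^ju,u\rangle|\le2\tau$. Self-adjointness then gives $\|(\K-z)u\|^2\le R_i(z)$. With the functions $\bar f_i\K^jf_i$ in $\mathcal H$, ergodicity gives $R_i(z)\to\|(\K-z)f_i\|^2$ uniformly. The rest of the proof is unchanged.
\end{proof}

\subsection{Computing the Spectrum}

\begin{theorem}\label{th:upper}
From one trajectory of calibrated measurements, both $\sigma$ and $\sap$ can be learned
\begin{enumerate}
\item[(a)] in one limit on ergodic reversible systems, and on ergodic H\"older systems with normal $\K$;
\item[(b)] in two limits on ergodic H\"older systems;
\item[(c)] in three limits on all ergodic systems.
\end{enumerate}
\end{theorem}

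\begin{proof}
Part (a) follows from Theorem \ref{th:pseudo}, since $\gamma=d_\sigma=d_{\sap}$ for normal operators.

For the other parts, we first show that for every ergodic system one limit gives $\|f_i\|$, $\langle\K f_i,f_i\rangle$, $\|\K f_i\|$ and $\|\K^*f_i\|$. The first two follow directly from Lemma \ref{le:moments}. For the third, insert the estimated moments into
\[
\max_{l\le N}\big\{2\re\nu_n(\bar f_l\K f_i)-\nu_n(|f_l|^2)\big\}=\nu_n(|\K f_i|^2)-\min_{l\le N}\nu_n(|\K f_i-f_l|^2).
\]
The error is at most $3\tau_N$. Put the integrands on the right into $\mathcal H$. The upper limit is then at most $\|\K f_i\|^2$, and the lower limit is at least $\|\K f_i\|^2-\|\K f_i-f_l\|^2$ for every $l$. By density, the estimates converge to $\|\K f_i\|^2$.

For $\|\K^*f_i\|$, apply the same procedure to the reversed record $y_{n+1},\dots,y_0$. It is distributed as a record of the reversed chain, so the events $E_n$ obey the same probability bounds. The time averages used in Lemma \ref{le:moments}(iii) change only by boundary terms.

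One limit therefore gives, for each $N$, the function
\[
\gamma_N(z)=\min\Big\{2,\ \min_{i\le N}\frac{\|(\K-z)f_i\|+1/N}{\|f_i\|}\Big\}
\]
and its analogue $\gamma_{*,N}$ for $\K^*-\bar z$. Here a quotient with zero denominator is $+\infty$, so both functions depend continuously on the estimated quantities. As $N\to\infty$ they decrease to $\gamma$ and $\gamma_*$, uniformly by Dini's theorem.

For $g\in C(\D)$ define
\[
\Lambda_l[g](z)=\min_{\zeta\in\D}\{|z-\zeta|+l\,g(\zeta)\}.
\]
This is $1$-Lipschitz in $z$ and continuous in $g$. If $g\ge0$ has a zero, then $\Lambda_l[g]\to d_{\{g=0\}}$ uniformly as $l\to\infty$. Part (c) follows from
\[
d_{\sap}=\lim_l\lim_N\Lambda_l[\gamma_N],\qquad d_\sigma=\lim_l\lim_N\Lambda_l[\min(\gamma_N,\gamma_{*,N})].
\]

For a H\"older system, the first limit also gives $\gamma$, and $d_{\sap}=\lim_N\Lambda_N[\gamma]$. The adjoint need not be regular, so for $\sigma$ we use
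\[
g_N=\min\big\{\gamma,\ (\gamma_{*,N}-\gamma/2)_+\big\}.
\]
If $\zeta\in\sigma$, then either $\gamma(\zeta)=0$ or $\gamma(\zeta)>0=\gamma_*(\zeta)$. In both cases $g_N(\zeta)=0$ for large $N$. Hence $\limsup_N\Lambda_N[g_N]\le d_\sigma$.

Outside $\sigma$ we have $\gamma_{*,N}\ge\gamma_*=\gamma$, so $g_N\ge\gamma/2$. For each $s>0$, this has a positive lower bound on $\{d_\sigma\ge s\}$. Hence $\liminf_N\Lambda_N[g_N]\ge d_\sigma-s$. The functions are $1$-Lipschitz, so $\Lambda_N[g_N]\to d_\sigma$ uniformly. This proves (b).
\end{proof}

\section{Failure of Algorithms with Fewer Limits}

We now show that the counts in Theorem \ref{th:upper} are optimal. Let $M=\{0,1\}^\N$, identified with the middle thirds Cantor set by $x\mapsto\sum_l2x^l3^{-l}$. Let $\mu$ be the fair coin measure.

\begin{theorem}\label{th:lower}
Consider systems on $M$ with exact measurements which, at each step, are reset to an independent sample of $\mu$ with probability $1/2$, and which have stationary measure $\mu$.
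\begin{enumerate}
\item[(a)] On those generated by $3$-Lipschitz random maps, neither $\sigma$ nor $\sap$ can be learned in one limit.
\item[(b)] On those generated by continuous random maps, neither $\sigma$ nor $\sap$ can be learned in two limits.
\end{enumerate}
\end{theorem}

These systems are within total variation distance $2^{-t}$ of equilibrium after $t$ steps from any state. The obstruction is therefore not slow mixing.

\subsection{Shift Registers and Their Imitations}

For $g\ge1$, let $C_g$ be the block of sequences $0^{g-1}1u$, so that $\mu(C_g)=2^{-g}$. When there is no reset, $T$ fixes the zero sequence, keeps the prefix $0^{g-1}1$, and updates $u$ by a rule attached to $C_g$. We use two kinds of rules. Below, $*$ denotes a sequence of fresh fair coins. Within one step, the same coins are used for all states.

The \emph{register} of length $i$ is
\[
u\mapsto(b,u^1,\dots,u^{i-1},*),
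\]
where $b$ is a fresh coin. An \emph{imitation} of depth $k>i$ is specified by permutations $\pi_a$ of $\{0,1\}^{k-i+1}$, one for each $a\in\{0,1\}^{i-1}$. It is
\[
u\mapsto(b,u^1,\dots,u^{i-1},v,*),\qquad(b,v)=\pi_{(u^1,\dots,u^{i-1})}(u^i,\dots,u^k),
\]
where $b$ is the first digit of the value of the permutation.

An imitation permutes the words of length $k$ and refreshes the later digits. Both rules preserve the coin measure. Each realization of $T$ is locally constant away from the zero sequence and either is constant or preserves every block. It is therefore continuous.

\begin{lemma}\label{le:spec}
If the registers used have unbounded lengths, then $1/4\in\sap$. If their lengths are bounded, then $d_\sigma(1/4)\ge1/4$.
\end{lemma}

\begin{proof}
Let $\K_g$ be the Koopman operator of the rule on $C_g$. Then $\K$ fixes constants and acts as $\frac12\bigoplus_g\K_g$ on their orthogonal complement.

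For a register of length $i$, put $\chi_l(u)=(-1)^{u^l}$. We have $\K_g\chi_1=0$ and $\K_g\chi_l=\chi_{l-1}$ for $2\le l\le i$. The function $\phi=\sum_{l=1}^i2^{1-l}\chi_l$ has mean zero and norm at least $1$, and $(\K_g-\frac12)\phi=-2^{-i}\chi_i$. Extending it by zero proves the first claim.

After $i$ steps a register has forgotten its initial state, so $\K_g^i$ vanishes on functions of mean zero. For $0<|\zeta|<1$, its resolvent at $\zeta$ is thus bounded in terms of $i$ and $\zeta$ alone. For an imitation, $\K_g$ is unitary on functions of the first $k$ digits and zero on their orthogonal complement. Its resolvent has norm at most $\max(|\zeta|^{-1},(1-|\zeta|)^{-1})$. If the register lengths are bounded, these bounds are uniform in $g$. Hence $\sigma\subset\{0\}\cup\{|z|=1/2\}\cup\{1\}$.
\end{proof}

A register and its imitation have very different pseudospectra, but one trajectory cannot tell them apart until a word repeats.

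\begin{lemma}\label{le:tv}
Fix the rules on all blocks except $C_g$. Compare the law of $(x_0,\dots,x_n)$ when $C_g$ carries the register of length $i$ with its law for an imitation of depth $k$, averaged over independent uniform permutations $\pi_a$. Their total variation distance is at most $(n+1)^22^{i-k}$.
\end{lemma}

\begin{proof}
We may include the reset times in the record. Under the register, whenever $x_t\in C_g$, the digits $u^{i+1},\dots,u^k$ are uniform and independent of the past. So, except with probability $(n+1)^22^{i-k}$, all states visited in $C_g$ have different words $(u^1,\dots,u^k)$.

Along such a path, every use of the imitation evaluates some $\pi_a$ at a new argument and requires a value that $\pi_a$ has not yet taken. For uniform permutations, the conditional probability of that value is at least $2^{-(k-i+1)}$, which is its probability under the register. All other transitions and digits have the same conditional law in the two models. The averaged law therefore dominates the register law on these paths, which proves the bound.
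\end{proof}

\subsection{Proof of the Lower Bounds}

We use two facts from descriptive set theory. First, the preimage of an open set under a pointwise limit of continuous real functions is $F_\sigma$, and under an iterated double limit it is $G_{\delta\sigma}$ \cite[Section 24]{Kechris}. Second, the set
\[
P_3=\{a\in\{0,1\}^{\N\times\N}:\text{every row of $a$ has finitely many ones}\}
\]
is $\mathbf\Pi^0_3$-complete, and hence is not $G_{\delta\sigma}$ \cite[Section 23.A]{Kechris}.

\begin{proof}[Proof of Theorem \ref{th:lower}]
For $\Gamma\in C(\D)$ put $\theta(\Gamma)=\min\{1,4|\Gamma(1/4)|\}$. By Lemma \ref{le:spec}, $\theta(d_\sigma)$ and $\theta(d_{\sap})$ equal $0$ when the register lengths are unbounded and $1$ otherwise. Also, changing the rules on all blocks $C_g$ with $g>G$ changes the law of $(x_0,\dots,x_n)$ by at most
\begin{equation}\label{eq:tail}
(n+1)2^{-G}
\end{equation}
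in total variation. This is because the trajectories can be coupled until they enter one of those blocks.

(a) For $a\in\{0,1\}^\N$, give $C_g$ the register of length $g$ if $a_g=1$, and of length $1$ otherwise. If two states first differ at digit $l$, they are at least $3^{-l}$ apart, and their images under $T$ share the first $l-1$ digits. So $T$ is $3$-Lipschitz.

Suppose estimators $\Gamma_n$ converge on this family. By \eqref{eq:tail}, $a\mapsto\E_a\theta(\Gamma_n)$ is continuous. Its limit is $0$ if $a$ has infinitely many ones and $1$ otherwise. The set of sequences with infinitely many ones would then be $F_\sigma$. Its complement would be a countable dense $G_\delta$, contrary to Baire's theorem.

(b) Index the blocks by pairs $(i,j)\in\N^2$. For $a\in\{0,1\}^{\N\times\N}$, set
\[
k_{ij}(a)=\min\{s>\max(i,j):a(l,s)=1\text{ for some }l\le i\},
\]
with $\min\emptyset=\infty$. Give block $(i,j)$ the register of length $i$ if $k_{ij}(a)=\infty$. Otherwise give it an imitation of that register of depth $k_{ij}(a)$.

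A register of length $i$ is present exactly when the first $i$ rows of $a$ have finitely many ones. So the register lengths are unbounded exactly when $a\in P_3$, whatever the permutations.

Draw all permutations independently and uniformly, and let $\E_a$ include the average over them. The averaged law of $(x_0,\dots,x_n)$ is continuous in $a$ in total variation. Indeed, by \eqref{eq:tail} we need only consider finitely many blocks. As $a'\to a$, on each of them either $k_{ij}(a')$ is eventually equal to $k_{ij}(a)$, or $k_{ij}(a)=\infty$ and $k_{ij}(a')\to\infty$. In the second case Lemma \ref{le:tv} applies, one block at a time.

Suppose estimators $\Gamma_{n_2,n_1}$ learn $\sigma$ or $\sap$. The functions $a\mapsto\E_a\theta(\Gamma_{n_2,n_1})$ are continuous. For each fixed choice of permutations, both limits pass through the expectation because $\theta$ is bounded and continuous. Dominated convergence lets us average over the permutations, and we obtain
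\[
\lim_{n_2\to\infty}\lim_{n_1\to\infty}\E_a\theta(\Gamma_{n_2,n_1})=1-1_{P_3}(a).
\]
This would make $P_3$ a $G_{\delta\sigma}$ set, which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{th:pseudo}(a) therefore fails if we assume only continuity. A consistent estimator of $\gamma$ on that class would give $\sap$ in two limits through $\Lambda_l$. On all ergodic systems, $\gamma=\lim_N\gamma_N$ needs exactly two limits.
\end{remark}

\section{Examples}

\subsection{Two Wells}

Let $M=\{0,1\}$, and switch states with probability $p\ll1/n$. With high probability the trajectory never moves, so the time average of $x_t$ misses its mean by $1/2$. No forward error bound can hold uniformly in $p$. However, if $w$ is $\sqrt2$ times the indicator of the visited well, then \eqref{eq:avg} holds with no error for functions of the state, and $\E|w(x_1)-w(x_0)|^2=2p$.

\subsection{Random Rotations}

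Rotate the circle by $\pm\vartheta$ with equal probabilities, where $\vartheta/\pi$ is irrational. The eigenvalues $\cos(k\vartheta)$ are dense in $\sigma=[-1,1]$. The operator is not compact, has no spectral gap, and has no transition density. Corollary \ref{co:generic} still recovers $\sigma$ from one generic noisy signal.

If the steps are $0$ and $\vartheta$ instead, the system is not reversible. The operator is normal and $\sigma$ is the circle $|z-1/2|=1/2$. The maps are isometries, so Algorithm 3 recovers this circle in one limit.

\subsection{Linear Systems and Stochastic Differential Equations}

The maps $Tx=Ax+b$ with $\E\|A\|<\infty$ have a linear modulus. So do the time-one maps of stochastic differential equations with additive noise and a one-sided Lipschitz drift. For any ergodic stationary measure of such a system, Theorem \ref{th:pseudo} gives the approximate point pseudospectra and Theorem \ref{th:upper} gives the spectrum.

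\section{Conclusions}

We have shown that the sampling error of DMD along one stationary trajectory can be absorbed into the dictionary, with a bound that is the same for all systems. This removes the invariant subspace assumption for reversible systems and gives a convergent Hankel algorithm for one noisy observable. It also yields the exact number of limits needed for the spectrum of the stochastic Koopman operator: one for reversible systems, two for H\"older systems, and three in general.

These results have limitations. The finite sample bounds go in one direction: they confirm spectrum that has been found, but do not rule out spectrum in regions the trajectory has not visited. They assume a stationary start, although an initial law bounded by $C\mu$ only replaces $\delta$ by $C\delta$. The spectral algorithms for nonreversible systems require calibrated measurements. Finally, the constants are conservative, and Algorithm 3 is designed for the classification rather than for speed. Sharper tolerances, and a version of Theorem \ref{th:back} for systems with control inputs, would be useful next steps.

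\end{document}
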